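\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Sc}{{\rm R}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Rc}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted integral curvature estimates for Ricci flow]{A short proof of the weighted integral curvature estimates for solutions to Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the {\bf localised weighted} integral curvature estimate of Liu and Simon for four dimensional Ricci flows and for K\"ahler-Ricci flows. The estimate is the integral of one pointwise inequality. The full curvature tensor in that inequality is controlled, in both cases, by differentiating a characteristic form in time and applying Stokes' theorem. The argument needs neither the Chern-Gauss-Bonnet theorem nor K\"ahler potentials, and the K\"ahler manifold need not be closed. We also recover the consequences for flows with scalar curvature bounded in $L^p$, $p>2$.
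\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the integral curvature estimates of Liu and Simon \cite{LS} for Hamilton's Ricci flow $\partial_t g=-2\Rc$ \cite{Ham}. Those estimates are local, time weighted versions of an estimate of Simon \cite{Sim} for closed four-manifolds.

We work in the following two settings.

\medskip
\noindent $({\bf B}_0)$: $(M^n,g(t))_{t\in[0,T)}$, $1<T<\infty$, is a smooth Ricci flow. Either $n=4$, or every $g(t)$ is K\"ahler for one fixed complex structure. The set $N\subseteq M$ is a compact $n$-dimensional submanifold with smooth, possibly empty, boundary, and for some $\Lambda<\infty$,
\[
\Sc\geq-1\ \text{ on } N\times[0,T),\qquad |\Rm|+|\nabla\Rm|\leq\Lambda\ \text{ on }\partial N\times[0,T).
\]

\noindent $({\bf B}_1)$: In addition to $({\bf B}_0)$, we have $|\Rm|\leq\Lambda$ on $N\times[0,1]$, and on $B_{g(t)}(\partial N,1)$ at each time $t\in[0,T)$.
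\medskip

Curvatures, norms and the volume form $d\mu$ always refer to the real metric $g(t)$ at the time in question.

The hypotheses of \cite{LS} imply both conditions. Their setting ({\bf B}) includes $\Sc\geq-1$, a curvature bound on $N\times[0,1]$, and bounds for the curvature and all its derivatives on a set $\Omega$ containing every $B_{g(t)}(\partial N,10)$. (The bound for $\Rm$ itself near $\partial N$ is listed in their setting ({\bf A}), of which ({\bf B}) is the rescaled form, and is used there as part of ({\bf B}).) In the K\"ahler case they take $M$ closed and $g(0)$ K\"ahler. The flow then stays K\"ahler, by existence for the K\"ahler-Ricci flow \cite{SW} and uniqueness for the Ricci flow \cite{Ham}.

The main estimate is the following.

\begin{thm}\label{main}
In the setting $({\bf B}_0)$ there is a constant $c_0=c_0(N,g(0),T,\Lambda)$ with the following property. Let $V\in[1,T]$, $\al\in(0,\frac1{12})$ and $b\geq\frac{74V}{\al}$, and put $L=2V+\Sc\,(V-t)^{1-\al}$. Then, for $0\leq r<s\leq V$ with $s<T$,
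\begin{equation}\label{mainest}
\begin{split}
&\int_N\frac{|\Rc|^2}{L}\,d\mu\,\Big|_{t=s}+\int_r^s\!\!\int_N(V-t)^{1-\al}\frac{|\Rc|^4}{L^2}\,d\mu\,dt\\
&\quad\leq e^{b(V-r)^\al}\bigg(\frac{c_0}{\al}(s-r)^\al+\int_N\frac{|\Rc|^2}{L}\,d\mu\,\Big|_{t=r}
+\int_r^s\!\!\int_N\frac{|\Sc|^{2+12\al}}{(V-t)^{1-\al}}\,d\mu\,dt\bigg).
\end{split}
\end{equation}
\end{thm}

This contains Theorem 1.1 of \cite{LS}, where $b\geq 2000T/\al$. As in that statement, $c_0$ is independent of $\al$ and $V$.

The assumption that the flow is four dimensional or K\"ahler enters only through the next result, which contains Theorem 1.2 of \cite{LS}.

\begin{thm}\label{L2}
In the setting $({\bf B}_0)$ there is a constant $C=C(N,g(0),T,\Lambda)$ such that, at every time in $[0,T)$,
\begin{align*}
&a)\quad \Big|\int_N(|\Rm|^2-4|\Rc|^2+\Sc^2)\,d\mu\Big|\leq C\quad\text{if } n=4,\\
&b)\quad \Big|\int_N(|\Rm|^2-2|\Rc|^2)\,d\mu\Big|+\Big|\int_N(2|\Rc|^2-\Sc^2)\,d\mu\Big|\leq C\quad\text{if $g$ is K\"ahler}.
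\end{align*}
In particular, in both cases,
\begin{equation}\label{Q}
\int_N(|\Rm|^2-4|\Rc|^2)\,d\mu\leq C.
\end{equation}
\end{thm}

An integral bound for the scalar curvature now gives Theorem 1.3 of \cite{LS}.

\begin{thm}\label{Lp}
Assume $({\bf B}_1)$, let $\al\in(0,\frac1{12})$, and suppose that $\int_N|\Sc|^{2+12\al}d\mu\leq C_0$ on $[0,T)$. Then there is $c_1=c_1(N,g(0),T,\Lambda,\al,C_0)$ such that
\begin{align*}
&i)\quad \int_N|\Rm|^2\,d\mu\leq c_1\quad\text{on }[0,T),\\
&ii)\quad \int_{V-2s}^{V-s}\!\int_{N\cap B_{g(t)}(x,r)}|\Rc|^4\,d\mu\,dt\leq\frac{c_1}{s^{1-\al}}+c_1s^{1+\al}\sup|\Rc|^2
\end{align*}
for all $x\in N$, $r>0$, $V\in[1,T]$ and $s\in(0,1)$ with $2s\leq V$. The supremum is taken over the domain of integration.
\end{thm}

Adding a weak non-inflating condition gives Theorem 1.5 of \cite{LS}, which is stated there for $\si\leq\al^3$ and with the exponent $1+\frac{\al}{16}$.

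\begin{thm}\label{balls}
In the situation of Theorem \ref{Lp}, let $x\in N$ and $V\in[1,T]$, and put $B_t=B_{g(t)}(x,\sqrt{V-t})$. Suppose that $\Vol_{g(t)}(B_t)\leq\si_1(V-t)^2$ for $t\in[V-1,V)$. Then, for $0<\si\leq\frac\al8$ and $S\in[V-1,V)$,
\[
\int_S^V\!\!\int_{B_t}|\Rc|^{2+\si}\,d\mu\,dt\leq c_2(V-S)^{1+\frac\al4},
\]
where $c_2=c_2(N,g(0),T,\Lambda,\al,C_0,\si_1)$.
\end{thm}

We keep the integrand $|\Rc|^2/L$ of \cite{LS}, and the strategy of \cite{Sim} of trading $|\Rm|^2$ for $|\Rc|^2$ under the integral. The simplifications are these.

\begin{itemize}
\item[(a)] In \cite{LS} the domain is split along time dependent level sets of $\Sc$, and the volume of the superlevel set is estimated. After integration in time, a second round of absorptions and a volume bound for $N$ finish the proof. Here all the scalar curvature terms are collected into one, which is estimated pointwise using $y\leq1+y^{p/2}$ (Lemma \ref{pointwise}).
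\item[(b)] The K\"ahler case of Theorem \ref{L2} is proved in \cite{LS} by comparing $g(t)$ with $g(0)$. This uses the $dd^c$-lemma, global potentials for the metric and the Ricci form, a transgression computed from Christoffel symbols, and higher derivative bounds in holomorphic charts. Here we replace the K\"ahler form $\omega(l)$ by the family $\omega(t)+2(t-l)\rho(t)$, where $\rho$ is the Ricci form. Its time derivative is exact, so one application of Stokes' theorem suffices, and the boundary term involves only $\Rm$ and $\nabla\Rc$.
\item[(c)] The same computation covers $n=4$, where \cite{LS} uses the Chern-Gauss-Bonnet theorem for manifolds with boundary.
\end{itemize}

The tools in (b) and (c) are classical. They are the variation formula of Chern-Weil theory \cite[Chapter XII]{KN}, Uhlenbeck's evolving frames \cite{Ham4}, and Apte's pointwise identities \cite{Apte}. For $\partial N=\emptyset$, Theorem \ref{L2} is well known; see \cite[Chapter 2]{Besse} and \cite[Section 3]{Bed} for the K\"ahler case. On closed manifolds, the combination of $\omega$ and $\rho$ in (b) also underlies the Ricci potential used in \cite{ZZ,Bed}.

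When the scalar curvature is bounded pointwise, $L^2$ curvature bounds were obtained by Simon \cite{Sim} and Bamler-Zhang \cite{BZ} for $n=4$, and recently by Huang-Zhang \cite{HZ} for $n\leq7$. For applications of Theorems \ref{Lp} and \ref{balls} to orbifold convergence and to extending the flow, see \cite{LS2}.

\section{Weighted integral estimates for the Ricci flow}

For a closed four dimensional flow with $\Sc>-1$, Simon \cite[Theorem 3.2]{Sim} showed that $\ell=|\Rc|^2/(\Sc+2)$ satisfies
\[
\frac{d}{dt}\int_M\ell\,d\mu\leq2^8\pi^2\chi(M)+\int_M(-\ell^2+64\ell+2^{10}\Sc^2)\,d\mu .
\]
We prove a weighted, pointwise counterpart, valid in every dimension, and then integrate it. The integration uses Theorem \ref{L2}, whose proof in Section \ref{secL2} is independent of this section.

Fix $V\in[1,T]$ and $\al\in(0,\frac1{12})$, and write
\[
p=2+12\al,\quad \tau=V-t,\quad w=\tau^{1-\al},\quad L=2V+w\Sc,\quad f=\frac{|\Rc|^2}{L}.
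\]
Since $0\leq w\leq V$, we have $L\geq V\geq1$ wherever $\Sc\geq-1$. We use the standard equations \cite{Ham}
\begin{gather*}
\partial_t\,d\mu=-\Sc\,d\mu,\qquad(\partial_t-\Delta)\Sc=2|\Rc|^2,\\
(\partial_t-\Delta)|\Rc|^2=-2|\nabla\Rc|^2+4\Rm(\Rc,\Rc),
\end{gather*}
where $\Rm(\Rc,\Rc)=\Sc_{ikjl}\Rc_{ij}\Rc_{kl}\leq|\Rm||\Rc|^2$.

\begin{lem}\label{pointwise}
For any Ricci flow with $\Sc\geq-1$, we have for $0\leq t<V$
\begin{equation}\label{pw}
(\partial_t-\Delta-\Sc)f+wf^2\leq\frac1w\Big(8\big(|\Rm|^2-4|\Rc|^2\big)+65Vf+e^{103\tau^\al}|\Sc|^p\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $(\partial_t-\Delta)L=2w|\Rc|^2-(1-\al)\tau^{-\al}\Sc$. As in \cite{Cao,Sim,LS}, the gradient terms in the quotient rule form a square:
\begin{align*}
(\partial_t-\Delta)f&=-\frac2L\Big|\nabla\Rc-\frac{\nabla L}{L}\otimes\Rc\Big|^2+\frac{4\Rm(\Rc,\Rc)}{L}-\frac fL(\partial_t-\Delta)L\\
&\leq4|\Rm|f-2wf^2+\tau^{-\al}|\Sc|f .
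\end{align*}
Put $Q=|\Rm|^2-4|\Rc|^2$. Young's inequality and $|\Rc|^2=(2V+w\Sc)f$ give
\[
4|\Rm|f\leq\frac12wf^2+\frac8w|\Rm|^2=\frac12wf^2+\frac{8Q+64Vf}{w}+32\Sc f .
\]
Therefore
\begin{equation}\label{one}
(\partial_t-\Delta-\Sc)f+\frac32wf^2\leq\frac{8Q+64Vf+yf}{w},\qquad y:=w(31+\tau^{-\al})|\Sc| .
\end{equation}
Since $y\leq1+y^{p/2}$,
\[
yf\leq f+\tfrac12w^2f^2+\tfrac12w^{-2}y^p .
\]
Finally, with $u=\tau^\al$, and using $p<3$,
\[
w^{-2}y^p=u^{10-24\al}(1+31u)^p|\Sc|^p\leq e^{10u}e^{93u}|\Sc|^p .
\]
Inserting the last two inequalities into \eqref{one} and using $V\geq1$ gives \eqref{pw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ denote constants depending only on $N,g(0),T,\Lambda$. The Ricci curvature is bounded on $\partial N\times[0,T)$ and $T<\infty$, so the flow equation gives
\begin{equation}\label{area}
{\rm Area}_{g(t)}(\partial N)\leq C .
\end{equation}
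On $\partial N$ we also have $|\nabla f|\leq2|\Rc||\nabla\Rc|+T|\Rc|^2|\nabla\Sc|\leq C$. By the divergence theorem, $\int_N\Delta f\,d\mu\leq C\leq CT/w$.

Let $F(t)=\int_Nf\,d\mu$. Integrating \eqref{pw} over $N$ and using \eqref{Q}, we find
\[
F'+\int_Nwf^2\,d\mu\leq\frac1w\Big(65VF+c_0+e^{103\tau^\al}\int_N|\Sc|^p\,d\mu\Big)
\]
with $c_0=c_0(N,g(0),T,\Lambda)\geq0$. Put $a=65V/\al$. Then $\frac{d}{dt}(a\tau^\al)=-65V/w$, and $a+103\leq b$ because $9V/\al>108$. Hence, for $t\in[r,V)$,
\[
\big(e^{a\tau^\al}F\big)'+\int_Nwf^2\,d\mu\leq\frac{e^{b(V-r)^\al}}{w}\Big(c_0+\int_N|\Sc|^p\,d\mu\Big).
\]
Integrate from $r$ to $s$. Since $1\leq e^{a\tau^\al}\leq e^{b(V-r)^\al}$ and
\[
\int_r^s\frac{dt}{w}=\frac{(V-r)^\al-(V-s)^\al}{\al}\leq\frac{(s-r)^\al}{\al},
\]
we obtain \eqref{mainest} for $s<V$. The case $s=V<T$ follows by letting $s\nearrow V$.
\end{proof}

We turn to the two consequences. In their proofs, $c$ denotes constants with the dependence allowed in the respective theorem. We use that
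\begin{equation}\label{exponent}
1+\al\leq(1-\al)\frac p2=1+5\al-6\al^2\leq2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Lp}]
At times $l\leq1$, i) holds because $|\Rm|\leq\Lambda$ on $N$ and $\Vol_{g(l)}(N)\leq e\,\Vol_{g(0)}(N)$. For $l\in[1,T)$, take $r=0$ and $s=V=l$ in \eqref{mainest}. At time $l$ we have $L=2l$, so $\int_N|\Rc|^2d\mu\leq c$, and \eqref{Q} gives i).

Now let $V\in[1,T]$ and $D=wf^2+|\Sc|^p/w$. Taking $r=0$ and $s\nearrow V$ in \eqref{mainest} shows that
\begin{equation}\label{D}
\int_0^V\!\!\int_ND\,d\mu\,dt\leq c .
\end{equation}
From $w|\Sc|\leq1+(w|\Sc|)^{p/2}$ and $2|\Sc|^{p/2}f\leq D$ we get
\[
|\Rc|^2=Lf\leq3Vf+\tfrac12w^{p/2}D .
\]
Multiply by $2|\Rc|^2$ and use $6Vf|\Rc|^2\leq|\Rc|^4+9V^2f^2$. This yields
\[
|\Rc|^4\leq\big(9V^2w^{-1}+w^{p/2}|\Rc|^2\big)D .
\]
For $\tau\in[s,2s]$ with $s<1$ we have $w^{-1}\leq s^{\al-1}$, and $w^{p/2}\leq4s^{1+\al}$ by \eqref{exponent}. So ii) follows from \eqref{D}.
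\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
We use H\"older's inequality as in \cite{LS}. The set $B_t\setminus N$ lies in $B_{g(t)}(\partial N,1)$, so it contributes at most $c(V-S)^3$. Let $\kappa=\frac{2+\si}{2-\si}$, so that $\kappa\leq1+2\si<\frac p2$. Since $|\Rc|^4=wf^2\cdot L^2/w$, H\"older's inequality and \eqref{D} give
\begin{equation}\label{holder}
\int_S^V\!\!\int_{B_t\cap N}|\Rc|^{2+\si}d\mu\,dt\leq c\Big(\int_S^V\!\!\int_{B_t\cap N}(L^2/w)^\kappa\,d\mu\,dt\Big)^{\frac{2-\si}4}.
\end{equation}
The volume bound and the $L^p$ bound imply $\int_{B_t\cap N}|\Sc|^{2\kappa}d\mu\leq c\tau^{2-4\kappa/p}$. This is at most $c\tau^2w^{-2\kappa}$, by \eqref{exponent} and $\tau\leq1$. Hence
\[
\int_{B_t\cap N}(L^2/w)^\kappa d\mu\leq c\int_{B_t\cap N}\big(w^{-\kappa}+w^\kappa|\Sc|^{2\kappa}\big)d\mu\leq c\tau^2w^{-\kappa}\leq c\tau^{1+\al-2\si}.
\]
The right hand side of \eqref{holder} is therefore at most $c(V-S)^\theta$, where
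\[
\theta=\tfrac14(2+\al-2\si)(2-\si)\geq1+\tfrac\al2-2\si\geq1+\tfrac\al4 .\qedhere
\]
\end{proof}

\section{Local integral estimates for the full curvature tensor}\label{secL2}

In this section we prove Theorem \ref{L2}. For a local orthonormal frame $e_1,\dots,e_n$, let $A_{ij}=g(\nabla e_j,e_i)$ be the connection forms and $\Theta=dA+A\wedge A$ the curvature forms. In the K\"ahler case let $n=2m$, $\omega=g(J\cdot,\cdot)$ and $\rho=\Rc(J\cdot,\cdot)$. The forms $\omega$ and $\rho$ are closed, and $\partial_t\omega=-2\rho$. Consider the $4$-forms
\[
\Phi_0=\sum\epsilon_{ijkl}\,\Theta_{ij}\wedge\Theta_{kl},\qquad\Phi_1=-2\sum\Theta_{ij}\wedge\Theta_{ij},\qquad\Phi_2=-4\rho\wedge\rho .
\]
The first is defined on oriented four-manifolds, using oriented frames. The other two are used in the K\"ahler case with $m\geq2$. The following classical identities are pointwise linear algebra, which we recall in Appendix A:
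\begin{equation}\label{algebra}
\begin{split}
\Phi_0&=(|\Rm|^2-4|\Rc|^2+\Sc^2)\,d\mu,\\
\Phi_1\wedge\omega^{m-2}&=(m-2)!\,(|\Rm|^2-2|\Rc|^2)\,d\mu,\\
\Phi_2\wedge\omega^{m-2}&=(m-2)!\,(2|\Rc|^2-\Sc^2)\,d\mu .
\end{split}
\end{equation}

In holomorphic coordinates, $\rho=-\sqrt{-1}\,\partial\bar\partial\log\det(g_{j\bar k})$. The determinant is a constant multiple of the volume density, so $\partial_t\log\det(g_{j\bar k})=-\Sc$. Thus
\begin{equation}\label{rho}
\partial_t\rho=d\gamma,\qquad\gamma:=\tfrac{\sqrt{-1}}2(\bar\partial-\partial)\Sc .
\end{equation}
The forms $\Phi_k$ behave in the same way.

\begin{lem}\label{variation}
Along the Ricci flow, each $\Phi\in\{\Phi_0,\Phi_1,\Phi_2\}$ is closed, and $\partial_t\Phi=d\beta$ for a globally defined $3$-form $\beta$ with $|\beta|\leq c(n)|\Rm||\nabla\Rc|$.
\end{lem}

\begin{proof}
For $\Phi_2$, take $\beta=-8\gamma\wedge\rho$. In the other two cases $\Phi=P(\Theta,\Theta)$ for an invariant symmetric bilinear form $P$ on $\mathfrak{so}(n)$. Evolve the frames by $\partial_te_i=\Rc(e_i)$. They stay orthonormal, and the transition matrices between them do not depend on time. So $\dot A=\partial_tA$ transforms by conjugation, as $\Theta$ does. The variation formula
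\[
g\big((\partial_t\nabla)_XY,Z\big)=-\nabla_X\Rc(Y,Z)-\nabla_Y\Rc(X,Z)+\nabla_Z\Rc(X,Y)
\]
for the Levi-Civita connection gives
\[
\dot A_{ij}(X)=\nabla_{e_i}\Rc(X,e_j)-\nabla_{e_j}\Rc(X,e_i).
\]
Let $d_A$ be the covariant exterior derivative. Then $\partial_t\Theta=d_A\dot A$, and $d_A\Theta=0$ by the Bianchi identity. Since $P$ is invariant, $d\Phi=0$ and
\[
\partial_t\Phi=2P(d_A\dot A,\Theta)=2\,dP(\dot A,\Theta).
\]
Take $\beta=2P(\dot A,\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
By $({\bf B}_0)$, the $g(t)$-norms of $\Phi$ and $\beta$, and of $\omega,\rho,\gamma$ in the K\"ahler case, are bounded on $\partial N\times[0,T)$. The Ricci bound there also bounds the area of $\partial N$, as noted in \eqref{area}.

a) Passing to the orientation cover if necessary, we may assume that $N$ is oriented. By Stokes' theorem,
\[
\Big|\frac{d}{dt}\int_N\Phi_0\Big|=\Big|\int_{\partial N}\beta\Big|\leq C .
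\]
Integrate in time and use \eqref{algebra}.

b) If $m=1$, both integrands vanish. Let $m\geq2$ and $\Phi\in\{\Phi_1,\Phi_2\}$. Fix $l\in[0,T)$ and define the closed forms
\[
\eta(t)=\omega(t)+2(t-l)\rho(t),\qquad t\in[0,l].
\]
Then $\eta(l)=\omega(l)$. By $\partial_t\omega=-2\rho$ and \eqref{rho}, we have $\partial_t\eta=2(t-l)\,d\gamma$. Stokes' theorem gives
\[
\frac{d}{dt}\int_N\Phi\wedge\eta^{m-2}=\int_{\partial N}\Big(\beta\wedge\eta^{m-2}+2(m-2)(t-l)\,\gamma\wedge\Phi\wedge\eta^{m-3}\Big),
\]
where the last term is absent if $m=2$. The right hand side is bounded in absolute value by a constant $C$ independent of $t$ and $l$. Hence
\[
\Big|\int_N\Phi(l)\wedge\omega(l)^{m-2}\Big|\leq\Big|\int_N\Phi(0)\wedge\big(\omega(0)-2l\rho(0)\big)^{m-2}\Big|+CT .
\]
The integral on the right is a polynomial in $l$ with coefficients determined by $(N,g(0))$, so it is bounded for $l\in[0,T]$. Now b) follows from \eqref{algebra}.

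Finally, \eqref{Q} follows from a) by dropping $\Sc^2$, and from b) because $2|\Rc|^2\leq4|\Rc|^2$.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of \eqref{algebra}]
Write $\Theta_{ij}=\frac12\sum\Sc_{ijab}\,e^a\wedge e^b$. For $n=4$,
\[
\Phi_0=\tfrac14\sum\epsilon_{ijkl}\,\epsilon_{abcd}\,\Sc_{ijab}\Sc_{klcd}\,d\mu .
\]
Expand $\epsilon_{ijkl}\epsilon_{abcd}$ as a determinant of Kronecker deltas, which has $24$ terms. The four terms pairing $\{a,b\}$ with $\{k,l\}$ each contribute $|\Rm|^2$ to the sum. The four pairing $\{a,b\}$ with $\{i,j\}$ each contribute $\Sc^2$. The other sixteen each contribute $-|\Rc|^2$. This proves the first identity.

In the K\"ahler case, let $\xi$ be a real $(1,1)$-form with eigenvalues $\lambda_1,\dots,\lambda_m$ relative to $\omega$. Then $\tr_\omega\xi=\sum\lambda_a$, and the tensor norm satisfies $|\xi|^2=2\sum\lambda_a^2$. Diagonalising $\xi$ shows that
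\[
\xi\wedge\xi\wedge\frac{\omega^{m-2}}{(m-2)!}=\sum_{a\neq b}\lambda_a\lambda_b\,d\mu=\Big((\tr_\omega\xi)^2-\frac12|\xi|^2\Big)d\mu .
\]
For $\xi=\rho$ we have $\tr_\omega\rho=\Sc/2$ and $|\rho|=|\Rc|$, which gives the third identity. By the symmetries of a K\"ahler curvature tensor, each $\Theta_{ij}$ is a real $(1,1)$-form with $\tr_\omega\Theta_{ij}=\rho(e_i,e_j)$. Hence $\sum(\tr_\omega\Theta_{ij})^2=|\Rc|^2$. Since $\sum|\Theta_{ij}|^2=|\Rm|^2$, the second identity follows.
\end{proof}

\end{document}
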